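\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{{\rm d}}

\title{Special scale functions for spectrally negative L\'evy processes without the Wiener--Hopf factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Rivero \cite{KR} showed that concave scale functions correspond to special Bernstein functions with a non-increasing L\'evy density. We derive both directions of their theorem from one case of Tonelli's theorem, applied to two functions. Local times, ladder heights, the Wiener--Hopf factorization and potential measures are not needed, and there are no boundary terms to estimate. The converse is obtained without any assumption on the long-term behaviour of the process.
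\end{abstract}

\section{Laplace exponents and scale functions}

Let $X=\{X_t:t\geq0\}$ be a L\'evy process with $X_0=0$ and no positive jumps. Then $\mathbb{E}(e^{\theta X_t})=e^{t\psi(\theta)}$ for $\theta\geq0$. By the L\'evy--Khintchine theorem (see \cite{Ber,Sato}), the Laplace exponents $\psi$ that arise are exactly the functions
\begin{equation}\label{LK}
\psi(\theta)=-a\theta+\frac12\sigma^2\theta^2+\int_{(0,\infty)}\left(e^{-\theta y}-1+\theta y\mathbf{1}_{\{y<1\}}\right)\nu(dy)
\end{equation}
with $a\in\mathbb{R}$, $\sigma\geq0$ and $\int(1\wedge y^2)\nu(dy)<\infty$. Here $\nu$ is the L\'evy measure reflected onto the positive half-line, and $\mathbb{E}(X_1)=\psi'(0+)$. We call $X$ {\it spectrally negative} if, in addition, its paths are not almost surely non-increasing. The continuous function $\psi$ then tends to infinity, so it has a largest zero $\Phi(0)\geq0$, beyond which it is positive.

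The {\it scale function} of such a process is the continuous function $W:[0,\infty)\to[0,\infty)$ satisfying
\begin{equation}\label{LT}
\int_0^\infty e^{-\theta x}W(x)\,dx=\frac1{\psi(\theta)},\qquad\theta>\Phi(0).
\end{equation}
It is unique because a continuous function is determined by its Laplace transform. Its importance comes from the two-sided exit problem: started at $x\in[0,b]$, the process leaves $[0,b]$ upwards with probability $W(x)/W(b)$. The history and applications of scale functions are surveyed in \cite{KKR}.

Theorem 2 of Kyprianou and Rivero \cite{KR} describes the concave scale functions in terms of Bernstein functions. The proof in \cite{KR} is brief because it rests on the following results.
\begin{enumerate}
\item[(a)] The construction of the descending ladder height process $H$ from a local time, together with the Wiener--Hopf factorization.
\item[(b)] The formula for the L\'evy measure of $H$; see Vigon \cite{Vig}.
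\item[(c)] The theorem of Hubalek and Kyprianou \cite{HK} producing a {\it parent process} $X$ from a prescribed $H$.
\item[(d)] The identification of $W(dx)$ with the potential measure of $H$.
\item[(e)] The description of the potential measure of a special subordinator; see Song and Vondra\v{c}ek \cite{SV}.
\end{enumerate}
The converse takes two further integrations by parts. The later accounts known to us, \cite{KKR} and \cite[Chapter 9]{Kyp}, also proceed through ladder heights.

Our purpose is to prove the theorem without any of (a)--(e). Beyond the facts recalled in the first two paragraphs, we use only elementary real analysis and, once, the martingale convergence theorem.

The closest earlier work is Proposition 7 of Bertoin, Roynette and Yor \cite{BRY}, whose connection with (c) is pointed out in \cite{HK,KR}. It describes the effect of dividing either a Laplace exponent or a Bernstein function by $\theta$, and its verification by integration by parts is left to the reader. Identity (\ref{one}) below is the formula behind the first of these cases. Identity (\ref{two}) is a standard way of writing a Bernstein function; see \cite[Chapter 3]{SSV}. We prove both and claim neither as new. Compared with an argument pieced together from those two sources, the saving is naturally smaller than it is compared with \cite{KR}. It comes from deriving both identities from one formula valid in $[0,\infty]$. The converse then requires no second calculation, and the integrability conditions follow from the identities themselves.

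\section{Tails and parent processes}

From now on a {\it measure} means a positive Borel measure $\mu$ on $(0,\infty)$ whose tail $\overline\mu(x)=\mu(x,\infty)$ is finite for all $x>0$. Every non-increasing function $u:(0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{tail}
u(x)=u(\infty)+\overline\mu(x)\qquad\text{for almost every }x>0,
\end{equation}
where $\mu$ is the Lebesgue--Stieltjes measure of $x\mapsto-u(x+)$. For measurable $g\geq0$, Tonelli's theorem on the set $\{0<x<y\}$ gives
\begin{equation}\label{Tonelli}
\int_0^\infty g(x)\overline\mu(x)\,dx=\int\left(\int_0^yg(x)\,dx\right)\mu(dy).
\end{equation}

Fix $\theta>0$ and $\kappa,\dd\geq0$. The choice $g(x)=\theta(1-e^{-\theta x})$ yields
\begin{equation}\label{one}
\begin{split}
&\theta\left(\kappa+\dd\theta+\int_0^\infty(1-e^{-\theta x})\overline\mu(x)\,dx\right)\\
&\qquad=\kappa\theta+\dd\theta^2+\int(e^{-\theta y}-1+\theta y)\,\mu(dy).
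\end{split}
\end{equation}
Integrating first in $z$ and then choosing $g(x)=\theta e^{-\theta x}$ yields
\begin{equation}\label{two}
\begin{split}
&\theta^2\int_0^\infty e^{-\theta z}\left(\dd+\kappa z+\int_0^z\overline\mu(x)\,dx\right)dz\\
&\qquad=\kappa+\dd\theta+\int_0^\infty\theta e^{-\theta x}\overline\mu(x)\,dx
=\kappa+\dd\theta+\int(1-e^{-\theta y})\,\mu(dy).
\end{split}
\end{equation}
Both identities hold whether or not their sides are finite. Finiteness is governed by
\begin{equation}\label{comp}
1-e^{-\theta y}\asymp1\wedge y,\qquad e^{-\theta y}-1+\theta y\asymp y\wedge y^2,\qquad y>0,
\end{equation}
where $\asymp$ means that the ratio lies between positive constants depending only on $\theta$. Indeed, each ratio is positive and continuous, with finite positive limits at $0$ and $\infty$.

We shall recognize Laplace exponents through the familiar centred form of (\ref{LK}). We include the standard arguments for it, so that no fluctuation theory enters by way of a citation.

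\begin{lemma}\label{centred}
A function $\psi:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ is the Laplace exponent of a spectrally negative L\'evy process if and only if
\begin{equation}\label{cLK}
\psi(\theta)=\kappa\theta+\dd\theta^2+\int(e^{-\theta y}-1+\theta y)\,\nu(dy),\qquad\theta\geq0,
\end{equation}
for some $\kappa,\dd\geq0$ and some measure $\nu$. Such a process does not drift to $-\infty$.
\end{lemma}

\begin{proof}
When $m:=\int_{[1,\infty)}y\,\nu(dy)$ is finite, (\ref{LK}) and (\ref{cLK}) are the same formula, with $\dd=\sigma^2/2$ and $\kappa=-a-m$. Given (\ref{cLK}), the finiteness of $\psi(1)$ and (\ref{comp}) imply $\int(y\wedge y^2)\nu(dy)<\infty$. So (\ref{LK}) holds, and $\psi(1)>0$ excludes non-increasing paths. Given (\ref{LK}), we have $\psi(\theta)/\theta\to-a-m$ as $\theta\downarrow0$, because the range $y<1$ contributes $O(\theta)$ and $(1-e^{-\theta y})/\theta\uparrow y$. The limit is non-negative, so $m<\infty$ and $\kappa\geq0$.

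Finally, $M_t=X_t-\kappa t$ is a martingale without positive jumps. Stopped on first exceeding $n\in\mathbb{N}$, it is bounded above by $n$, and so it has a finite limit almost surely. Thus $M$ has a finite limit almost surely on $\{\sup_tM_t<\infty\}$. If $X_t\to-\infty$, then $M\leq X$ is bounded above and tends to $-\infty$, so this event has probability zero.
\end{proof}

\section{Special scale functions and their conjugates}

A {\it Bernstein function} with triple $(\kappa,\dd,\Upsilon)$ is a function
\begin{equation}\label{BF}
\phi(\theta)=\kappa+\dd\theta+\int(1-e^{-\theta x})\,\Upsilon(dx),\qquad\theta\geq0,
\end{equation}
where $\kappa,\dd\geq0$ and $\int(1\wedge x)\Upsilon(dx)<\infty$. By (\ref{comp}), the last condition holds as soon as the right-hand side of (\ref{BF}) is finite for one $\theta>0$.

\begin{definition}
Bernstein functions $\phi$ and $\phi^*$ are {\it conjugate} if $\phi(\theta)\phi^*(\theta)=\theta$ for all $\theta>0$. Each of them is then called {\it special}.
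\end{definition}

We write $(\kappa^*,\dd^*,\Upsilon^*)$ for the triple of $\phi^*$, and read quotients at $\theta=0$ as limits. The following is Theorem 2 of \cite{KR}, except that in part (ii) the absence of drift to $-\infty$ is a conclusion here and a hypothesis there.

\begin{theorem}\label{main}
{\rm(i)} Let $\phi$ and $\phi^*$ be conjugate Bernstein functions such that $\Upsilon$ has a non-increasing density. Then
\begin{equation}\label{parent}
\psi(\theta)=\theta\phi(\theta)=\frac{\theta^2}{\phi^*(\theta)},\qquad\theta\geq0,
\end{equation}
is the Laplace exponent of a spectrally negative L\'evy process that does not drift to $-\infty$. Its scale function is concave and equals
\begin{equation}\label{W}
W(x)=\dd^*+\kappa^*x+\int_0^x\Upsilon^*(y,\infty)\,dy,\qquad x\geq0.
\end{equation}

{\rm(ii)} Conversely, let $X$ be a spectrally negative L\'evy process with Laplace exponent $\psi$ and concave scale function $W$. Then $X$ does not drift to $-\infty$, and (\ref{parent}) and (\ref{W}) hold for a pair of conjugate Bernstein functions $\phi,\phi^*$ such that $\Upsilon$ has a non-increasing density.
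\end{theorem}

\begin{proof}
(i) The density of $\Upsilon$ is non-increasing and integrable at infinity, so it tends to zero. By (\ref{tail}), $\Upsilon(dx)=\overline\nu(x)dx$ for some measure $\nu$. By (\ref{one}), $\psi(\theta):=\theta\phi(\theta)$ has the form (\ref{cLK}). It is positive on $(0,\infty)$ because $\phi(\theta)\phi^*(\theta)=\theta$. Hence Lemma \ref{centred} supplies the process, and $\Phi(0)=0$.

By (\ref{two}), the right-hand side of (\ref{W}) has Laplace transform $\phi^*(\theta)/\theta^2=1/\psi(\theta)$ for $\theta>0$. Being non-decreasing with a finite transform, it is finite. It is a primitive of a non-increasing function, hence continuous and concave. By (\ref{LT}), it is the scale function.

\smallskip
(ii) Since $W$ is continuous and concave, $W(x)=W(0)+\int_0^xw(y)dy$ with $w$ non-increasing on $(0,\infty)$. Also $w\geq0$, since otherwise $W$ would eventually be negative. By (\ref{tail}), formula (\ref{W}) holds with $\dd^*=W(0)$, $\kappa^*=w(\infty)$ and some measure $\Upsilon^*$. Define $\phi^*$ by inserting this triple in (\ref{BF}). Then (\ref{two}) and (\ref{LT}) give
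\[
\psi(\theta)\phi^*(\theta)=\theta^2,\qquad\theta>\Phi(0).
\]
In particular $\phi^*$ is finite at some $\theta>0$, so it is a Bernstein function and is bounded on bounded intervals. Letting $\theta\downarrow\Phi(0)$ gives $0=\Phi(0)^2$.

Thus $\psi$ is positive on $(0,\infty)$. By Lemma \ref{centred}, $X$ does not drift to $-\infty$ and $\psi$ has the form (\ref{cLK}). By (\ref{one}), $\psi(\theta)=\theta\phi(\theta)$, where $\phi$ is given by (\ref{BF}) with $\Upsilon(dx)=\overline\nu(x)dx$. This density is non-increasing, and $\phi$ is a Bernstein function because $\phi(1)=\psi(1)<\infty$. The last display now reads $\phi(\theta)\phi^*(\theta)=\theta$ for $\theta>0$.
\end{proof}

Conjugacy is symmetric, so the theorem can be applied a second time whenever $\Upsilon^*$ also has a non-increasing density. Together with Theorem \ref{main}, the next statement recovers both directions of Corollary 1 of \cite{KR}. We write $W'$ for the right derivative of $W$.

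\begin{corollary}
In either part of Theorem \ref{main}, $W'$ is convex on $(0,\infty)$ if and only if $\Upsilon^*$ has a non-increasing density. In that case $\psi^*(\theta)=\theta\phi^*(\theta)=\theta^2/\phi(\theta)$ is the Laplace exponent of a spectrally negative L\'evy process with scale function
\[
W^*(x)=\dd+\kappa x+\int_0^x\Upsilon(y,\infty)\,dy,\qquad x\geq0.
\]
\end{corollary}

\begin{proof}
By (\ref{W}), $W'(x)=\kappa^*+\Upsilon^*(x,\infty)$ for $x>0$. A function on $(0,\infty)$ that decreases to zero is convex exactly when it has the form $\int_x^\infty v(y)dy$ with $v\geq0$ non-increasing. This proves the equivalence. The rest is Theorem \ref{main}(i) for the pair $(\phi^*,\phi)$.
\end{proof}

We close the section with some comments on the argument.

\begin{enumerate}
\item The kernels in (\ref{one}) and (\ref{two}) come from one picture. The measure $\theta^2e^{-\theta z}dx\,dz$ gives mass $\theta y$ to the half-strip $\{0<x<y,\ z>0\}$. The part where $z>x$ has mass $1-e^{-\theta y}$ and accounts for the scale function. The part where $z<x$ has mass $e^{-\theta y}-1+\theta y$ and accounts for the parent process.

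\item A proof of (ii) by integration by parts has to justify that $(1-e^{-\theta x})W'(x)\to0$ as $x\downarrow0$, and that $-dW'$ integrates $1\wedge x$. Both are true, but need an argument when $W'(0+)=\infty$. Above, the first question never arises and the second is answered by (\ref{two}).

\item The general existence theorem for scale functions is not used. The function $W$ is constructed in (i) and given in (ii).

\item The proof also identifies the L\'evy triple of the parent process, in agreement with \cite{HK}: $\sigma=\sqrt{2\dd}$, $\overline\nu$ is the density of $\Upsilon$, and $a=-\kappa-\int_{[1,\infty)}y\,\nu(dy)$. The Wiener--Hopf factorization is needed only to interpret $\phi$ as a ladder height exponent, which is not part of the statement of the theorem.
\end{enumerate}

\section{Two examples}

Both examples are classical and appear in \cite{KR}. They show how the argument treats the ends of the half-line.

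\subsection*{Example 1}
Take $\phi(\theta)=\theta/(1+\theta)$ and $\phi^*(\theta)=1+\theta$. Then $\Upsilon(dx)=e^{-x}dx$ and $(\kappa^*,\dd^*,\Upsilon^*)=(1,1,0)$, so that
\[
\psi(\theta)=\frac{\theta^2}{1+\theta},\qquad W(x)=1+x.
\]
The drift of $\phi^*$ is the value of $W$ at the origin, and the constant term of $\phi^*$ is the slope of $W$ at infinity.

\subsection*{Example 2}
For $0<\alpha<1$ take $\phi(\theta)=\theta^\alpha$ and $\phi^*(\theta)=\theta^{1-\alpha}$. The density of $\Upsilon$ is a multiple of $x^{-1-\alpha}$, while $\kappa^*=\dd^*=0$ and $\Upsilon^*(x,\infty)=x^{\alpha-1}/\Gamma(\alpha)$. Hence
\[
\psi(\theta)=\theta^{1+\alpha},\qquad W(x)=\frac{x^\alpha}{\Gamma(1+\alpha)}.
\]
Here $W'(0+)=\infty$, and $\nu$, $\Upsilon$ and $\Upsilon^*$ all have infinite mass. Formula (\ref{Tonelli}) covers this case with no truncation.

\end{document}
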